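# The Israeli–Jalfon protocol stabilizes in nearly cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the self-stabilizing protocol of Israeli and Jalfon, tokens perform random walks on a graph and merge when they meet, while an adversary decides which token moves next. Coppersmith, Tetali and Winkler showed that the worst expected number of moves for two tokens on $n$ vertices is $(\frac4{27}+o(1))n^3$. For an arbitrary initial state, this gives $O(n^4)$. We prove the bound $O(n^3\sqrt{\log n})$ for all graphs, initial states and adversaries, so the worst-case exponent is $3$. More generally, $k$ tokens following a reversible Markov chain merge in $O(\sqrt{t_{\rm hit}t_{\rm cyc}\log k})$ expected moves, where $t_{\rm hit}$ is the maximal hitting time and $t_{\rm cyc}$ is the cyclic cover time. Both bounds are optimal up to the square root of the logarithm. We also show that many tokens can need $(\frac{16}{99}-o(1))n^3$ moves, so two-token states are not asymptotically the worst.

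## 1 Introduction

The protocol of Israeli and Jalfon [8] provides mutual exclusion in a network modelled by a connected graph with $n$ vertices and $m$ edges. In a legitimate state exactly one vertex holds a token, but after a fault any nonempty set of vertices may hold one. When a token is activated, it moves to a random neighbor, and if that neighbor already has a token, the two merge. The tokens are activated one at a time by a scheduler, traditionally called the demon, which sees the entire past and tries to delay stabilization. The basic quantity is the number $\mathbf T$ of moves until a single token remains.

The case of two tokens is well understood. Tetali and Winkler [14] gave a polynomial bound on $\mathbb E(\mathbf T)$, and Coppersmith, Tetali and Winkler [5] proved that the worst case is $(\frac4{27}+o(1))n^3$. A self-stabilizing protocol, however, has to recover from every initial state. The two-token argument gives $O(kn^3)$ for $k$ tokens. Bshouty, Higham and Warpechowska-Gruca [2] bounded the meeting time of many tokens in terms of meeting times of fewer tokens, and their bound is tight on rings. To our knowledge, the worst case over all graphs and initial states has remained between the orders $n^3$ and $n^4$.

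Without a demon, much more is known. If all tokens walk simultaneously, in continuous time or lazily, they coalesce in expected time $O(t_{\rm hit})$. This answers a question of Aldous and Fill [1], and is due to Oliveira [12] and Oliveira and Peres [13]; see also [3, 9]. These arguments use the independence of the trajectories, which an adaptive demon destroys.

We determine the adversarial worst case up to a factor $O(\sqrt{\log n})$:
$$\Big(\frac{16}{99}-o(1)\Big)n^3\ \le\ \max \mathbb E(\mathbf T)\ \le\ O\big(n^3\sqrt{\log n}\big).$$
On a graph of diameter $D$ our bound is $O(m\sqrt{nD\log k})$, and on regular graphs it is $O(n^2\sqrt{\log k})$. Thus the factor $k$ in the earlier worst-case estimate is replaced by $\sqrt{\log k}$. We do not know whether this remaining factor can be removed.

The proof treats states with many tokens and states with few tokens separately. Such a split appears in [3]. It is also used for Herman's protocol on the ring in [6], where the first phase is controlled by a potential that collisions cannot spoil. For few tokens we use the hitting-time potential of [5, 14]. The new ingredient is the potential for many tokens, defined as the minimum of an energy. It draws on two familiar devices: removing the self-energy of a charge, as in electrostatics, and using a barrier with slowly varying Hessian, as in interior-point methods [11].

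## 2 Main results

### 2.1 Basic setup and states with few tokens

We allow weighted graphs, which covers all finite irreducible reversible chains. Let $V$ be a set of $n\ge2$ vertices with symmetric conductances $c_{xy}\ge0$ forming a connected network. Put $d(x)=\sum_y c_{xy}$ and $2m=\sum_x d(x)$. In a simple graph, each edge has conductance $1$.

**Definition 2.1.** A *state* is a nonempty set $S\subseteq V$. In state $S_t$ the demon chooses $x\in S_t$, using the history and possibly its own randomness. Then $y$ is drawn with probability $c_{xy}/d(x)$, and $S_{t+1}=(S_t\setminus\{x\})\cup\{y\}$. The *stabilization time* is $\mathbf T=\min\{t:|S_t|=1\}$.

For functions on $V$ we write
$$\langle f,g\rangle=\sum_x f(x)g(x),\qquad \Delta f(x)=\sum_y c_{xy}\big(f(y)-f(x)\big),\qquad \mathcal E(f)=-\langle f,\Delta f\rangle .$$
Sums without an index run over $V$, and logarithms are natural.

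Let $H(x,y)$ be the expected hitting time of $y$ from $x$, and let $R(x,y)$ be the effective resistance. We use the standard facts [1, 10] that $R(\cdot,\cdot)$ is a metric, that $H(x,y)+H(y,x)=2mR(x,y)$, and that
$$\big(f(x)-f(y)\big)^2\le R(x,y)\,\mathcal E(f). \tag{1}$$
Put $t_{\rm hit}=\max H(x,y)$. The *cyclic cover time* $t_{\rm cyc}$ is the minimum of $\sum_i H(v_i,v_{i+1})$ over all cyclic orderings $v_1,\dots,v_n,v_{n+1}=v_1$ of $V$.

Both potentials will be used through the following consequence of optional stopping. If a nonnegative process $Y_t$ decreases by at least $\gamma>0$ in conditional expectation at every step before a stopping time $\tau$, then $\mathbb E(\tau)\le Y_0/\gamma$.

**Lemma 2.2** (cf. [5, 14]). *From any state with $k$ tokens, $\mathbb E(\mathbf T)\le 2(k-1)t_{\rm hit}$.*

*Proof.* Let
$$Z(x,y)=\sum_z \frac{d(z)}{2m}H(z,y)-H(x,y).$$
Then $|Z|\le t_{\rm hit}$ and $\langle d,Z(\cdot,y)\rangle=0$. First step analysis gives $\Delta Z(\cdot,y)=d-2m\mathbf 1_y$. Hence $\langle Z(\cdot,x),-\Delta Z(\cdot,y)\rangle=2mZ(y,x)$, which shows that $Z$ is symmetric.

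Call one token the leader, and let it survive all its merges. When the leader is at $y$, put
$$\Phi=\sum_{x\in S\setminus\{y\}}\big(t_{\rm hit}-Z(x,y)\big).$$
Each summand decreases by $1$ in expectation when either of its two tokens moves. A merge deletes a nonnegative summand. So $\Phi$ decreases by at least $1$ in expectation at each step before $\mathbf T$, and initially $\Phi\le2(k-1)t_{\rm hit}$. ∎

Let $R=\max R(x,y)$. Fix a cyclic ordering that minimizes $L=\sum_i R(v_i,v_{i+1})$. Since $H(x,y)=Z(y,y)-Z(x,y)$ with $Z$ symmetric, a cyclic sum of hitting times is unchanged when the cycle is reversed. Therefore
$$t_{\rm cyc}=mL,\qquad mR\le t_{\rm hit}\le 2mR,\qquad L\ge 2R. \tag{2}$$

We can now state the main result.

**Theorem 2.3.** *For every network, every initial state with $k\ge2$ tokens and every demon,*
$$\mathbb E(\mathbf T)\le 26000\sqrt{t_{\rm hit}\,t_{\rm cyc}\log(2k)}.$$
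*In particular, on a simple graph of diameter $D$,*
$$\mathbb E(\mathbf T)=O\big(m\sqrt{nD\log k}\big)=O\big(n^3\sqrt{\log n}\big).$$

We have not tried to optimize the constant.

### 2.2 The many-token potential

Fix the initial number of tokens $k\ge2$. Define two positive functions on $V$ by
$$\lambda(v_i)=10^5R(v_i,v_{i+1}),\qquad \kappa(x)=\frac{d(x)}{32mR}.$$
Their totals are $\Lambda:=\sum\lambda=10^5L$ and $\sum\kappa=1/(16R)$. Put
$$h=8\sqrt{R\Lambda\log(2k)},\qquad M=\frac{h^2}{16R}=4\Lambda\log(2k),\qquad k_0=\frac{4M}h=\frac h{4R}.$$
By (2) and $\log(2k)>1$, we have $M\ge4\Lambda$ and $M\ge200h$.

For a function $\sigma:V\to(0,\infty)$, consider the positive definite operator
$$Af=(\sigma+\kappa)f-\Delta f,$$
and let $K=A^{-1}$. This symmetric matrix is the Green function of the network in which each vertex $u$ is joined to a grounded extra vertex by two parallel edges, of conductances $\sigma(u)$ and $\kappa(u)$.

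**Lemma 2.4.** *The following hold for every $\sigma$ and all $u,y,z\in V$.*

1. *$0\le K(u,y)\le K(u,u)$. If $Af\ge0$, then $f\ge0$ and $f(y)\ge f(u)K(u,y)/K(u,u)$.*
2. *$K(u,u)-K(u,y)\le R(u,y)$.*
3. *$\sum_y K(u,y)\sigma(y)\le1$ and $K(u,u)\le17R$.*
4. *If $K'$ corresponds to another function $\sigma'$, then*
$$K'(z,z)\le K(z,z)+\sum_u K(z,u)^2\,\sigma(u)\Big(\frac{\sigma(u)}{\sigma'(u)}-1\Big).$$

*Proof.* At a negative minimum of a function $g$ we have $Ag<0$. So if $Ag\ge0$ on a set $U$ and $g\ge0$ outside $U$, then $g\ge0$. Taking $U=V$ shows $K\ge0$ and $f\ge0$. Taking $U=V\setminus\{u\}$ and $g=f-f(u)K(u,\cdot)/K(u,u)$ gives the last inequality of item 1. Its case $f=1$ is $K(u,y)\le K(u,u)$.

For item 2, let $\varphi=K(\mathbf 1_u-\mathbf 1_y)$. Then $\varphi(u)-\varphi(y)=\langle\varphi,A\varphi\rangle\ge\mathcal E(\varphi)$, so (1) gives $\varphi(u)-\varphi(y)\le R(u,y)$. Since $\varphi(y)\le0$, the claim follows.

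For item 3, the identity $A1=\sigma+\kappa$ gives $\sum_yK(u,y)(\sigma(y)+\kappa(y))=1$. This proves the first inequality. Together with item 2, it also gives $(K(u,u)-R)\sum\kappa\le1$, which is the second.

Finally, $K(z,z)$ is the energy of the unit current from $z$ to the ground. This current sends $\sigma(u)K(z,u)$ through the edge of conductance $\sigma(u)$. The right side of item 4 is the energy of the same flow after $\sigma$ is replaced by $\sigma'$. By Thomson's principle, it is at least $K'(z,z)$. ∎

**Definition 2.5.** Given $p,w:V\to(0,\infty)$, let $A$ and $K$ correspond to
$$\sigma=\frac{10\lambda w^3}{p^5},$$
and put
$$W(p,w)=\frac{\mathcal E(p)+\mathcal E(w)}2+\sum\kappa\,\frac{(h-p)^2+(h-w)^2}2+\sum\lambda\Big(\frac{w^3}{3p^3}+2\log\frac{2h}w\Big).$$
For $\nu:V\to[0,\infty)$ let
$$F_\nu(p,w)=\sum_z\nu(z)\Big(p(z)+\frac12K(z,z)\Big)+W(p,w).$$
The *potential* of a state $S$ is $\Psi(S)=\min_{p,w}F_{\mathbf 1_S}(p,w)$.

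The minimum exists. Indeed, only the logarithmic terms can be negative. At each vertex, $\frac12\kappa(h-w)^2+2\lambda\log(2h/w)$ is bounded below and tends to infinity as $w\to0$ or $w\to\infty$. For $w$ in a compact subset of $(0,\infty)$, the expression $\frac12\kappa(h-p)^2+\lambda w^3/(3p^3)$ tends to infinity as $p\to0$ or $p\to\infty$. Hence the sublevel sets of $F_\nu$ are compact.

Informally, $p(z)$ is the price of a token at $z$. Prices are positive, so merges can only help. At a minimizer, $\Delta p$ equals $\mathbf 1_S$ minus some restoring forces. As no vertex holds two tokens, a moving token feels only its own unit of $\mathbf 1_S$, and the term $\frac12K(z,z)$ cancels this unit. The auxiliary function $w$ makes $\sigma$ large enough for the errors in this cancellation to be absorbed. The next lemma is the source of that control.

**Lemma 2.6.** *Suppose that $p\le w$, $Aw\ge0$ and $A(2w-p)\ge0$. Then for every $u$,*
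$$K(u,u)\le\frac{p(u)^2}{100\,w(u)}\le\frac{p(u)}{100}.$$

*Proof.* Put
$$\delta=\frac{p(u)}{50\,w(u)}\le\frac1{50},\qquad r=\delta K(u,u),\qquad B=\{y:R(u,y)\le r\}.$$
By Lemma 2.4(3) we have $r<R/2$, so $B\ne V$. Follow the cyclic ordering from $u$ until it first leaves $B$. The triangle inequality gives
$$\sum_{y\in B}\lambda(y)\ge10^5r.$$

Let $y\in B$. By Lemma 2.4(2),
$$K(u,y)\ge(1-\delta)K(u,u),\qquad K(y,y)\le K(u,y)+r\le \frac{K(u,y)}{1-\delta}.$$
Applying Lemma 2.4(1) in both directions, we see that every $f$ with $Af\ge0$ satisfies
$$(1-\delta)f(u)\le f(y)\le \frac{f(u)}{1-\delta}.$$
We use this for $w$ and $2w-p$. It gives $w(y)\ge0.98\,w(u)$ and
$$p(y)\le\frac{2w(u)}{1-\delta}-(1-\delta)\big(2w(u)-p(u)\big)\le p(u)+5\delta w(u)=1.1\,p(u).$$
Since $0.98^4/1.1^5>\frac12$, Lemma 2.4(3) now yields
$$1\ge\sum_{y\in B}K(u,y)\sigma(y)\ge5K(u,u)\frac{w(u)^3}{p(u)^5}\cdot10^5r=10^4K(u,u)^2\frac{w(u)^2}{p(u)^4}.\qquad∎$$

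**Proposition 2.7.** *Let $|S|\le k$ and $\nu=\mathbf 1_S$, and let $(p,w)$ minimize $F_\nu$. Put $Q(u)=\sum_{z\in S}K(u,z)^2$.*

1. *$K(u,u)\le p(u)/100$ and $Q(u)\le p(u)^2/50$ for all $u$.*
2. *If $|S|\ge k_0$, then $p\le h/2$ everywhere.*
3. *$0\le\Psi(S)\le2M$.*

*Proof.* Write $\theta=w/p$, so that $\lambda\theta^3/p=\sigma p/10$. Since $\partial K(z,z)/\partial\sigma(u)=-K(z,u)^2$, the first-order conditions at the minimizer are
$$\Delta p=\nu-\kappa(h-p)-\frac{\lambda\theta^3}p+\frac{5\sigma Q}{2p}, \tag{3}$$
$$\Delta w=-\kappa(h-w)+\frac{\lambda(\theta^3-2)}w-\frac{3\sigma Q}{2w}. \tag{4}$$

We first check the hypotheses of Lemma 2.6. At a vertex where $p>w$, we have $\theta^3/p<1/w<(2-\theta^3)/w$. There, (3) and (4) give $\Delta(p-w)>0$. Thus $p-w$ has no positive maximum, and $p\le w$.

Consequently $\lambda\theta^3/w\le\lambda\theta^3/p\le\sigma w/10$. Substituting into (3) and (4), we obtain
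$$Aw\ge\kappa h+\frac9{10}\sigma w,\qquad Ap\le\kappa h+\frac{11}{10}\sigma w-\nu.$$
Hence $Aw\ge0$ and $A(2w-p)\ge\nu$, so Lemma 2.6 applies. As $K\ge0$, we also get $K\nu\le2w-p$. Therefore
$$Q(u)\le K(u,u)\,(K\nu)(u)\le\frac{p(u)^2}{100\,w(u)}\cdot2w(u)=\frac{p(u)^2}{50}.$$
This proves item 1.

Next multiply (3) by $p$ and (4) by $w$, add them, and sum over $V$. The terms $\lambda\theta^3$ cancel, leaving
$$\sum_{z\in S}p(z)+\mathcal E(p)+\mathcal E(w)+\sum\sigma Q=2\Lambda+\sum\kappa\big(p(h-p)+w(h-w)\big).$$
Completing the squares and using $h^2\sum\kappa=M$, we find
$$\sum_{z\in S}p(z)+\mathcal E(p)+\mathcal E(w)+\sum\kappa\Big(w-\frac h2\Big)^2\le2\Lambda+\frac M2\le M. \tag{5}$$
By (1), each of $p$ and $w$ has oscillation at most $\sqrt{RM}=h/4$. If $|S|\ge k_0$, then (5) gives $\min p\le M/k_0=h/4$. This proves item 2.

Inequality (5) also gives $\min w\le3h/2$, so $w\le2h$ everywhere. All terms of $F_\nu(p,w)$ are therefore nonnegative, and $\Psi(S)\ge0$.

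For the upper bound, evaluate $F_\nu$ at the pair in which both functions are the constant $h/k$. This pair satisfies the hypotheses of Lemma 2.6, so
$$\Psi(S)\le1.005\,h+M+\Lambda\Big(\frac13+2\log(2k)\Big)\le1.005\,h+\frac{19}{12}M\le2M.\qquad∎$$

We now show that the potential decreases whichever token the demon chooses.

**Lemma 2.8.** *Let $k_0\le|S|\le k$ and $x\in S$. If $S'$ is the state after the token at $x$ moves, then*
$$\mathbb E\big(\Psi(S')\big)\le\Psi(S)-\frac h{70mR}.$$

*Proof.* We keep the notation of Proposition 2.7. The main step is to show that if the token moves to $y$, then
$$\Psi(S')-\Psi(S)\le p(y)-p(x)+K(x,y)-K(x,x). \tag{6}$$
Put
$$\nu'=\nu+\mathbf 1_y-\mathbf 1_x,\qquad\varphi=K(\mathbf 1_y-\mathbf 1_x),\qquad p'=p-\varphi.$$
By Lemma 2.4(1) and Proposition 2.7(1), we have $|\varphi(u)|\le K(u,u)\le p(u)/100$. In particular $p'>0$. Moreover, $F_\nu$ is increasing in $\nu$, and $\mathbf 1_{S'}\le\nu'$ whether or not a merge occurs. Hence $\Psi(S')\le F_{\nu'}(p',w)$. We estimate the three parts of this expression.

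The linear part is
$$\langle\nu',p'\rangle=\langle\nu,p\rangle+p(y)-p(x)-\langle\nu,\varphi\rangle-\big(\varphi(y)-\varphi(x)\big). \tag{7}$$

For $W$ we use Taylor's formula. Between $p$ and $p'$, the second derivative of $s\mapsto\lambda w^3/(3s^3)$ is at most $4\lambda w^3/(0.99p)^5\le\sigma/2$. Thus
$$W(p',w)\le W(p,w)-\langle\nabla_pW,\varphi\rangle+\frac12\mathcal E(\varphi)+\frac12\sum\kappa\varphi^2+\frac14\sum\sigma\varphi^2. \tag{8}$$

For the remaining part, let $\sigma'$ and $K'$ correspond to $(p',w)$. Then
$$\frac\sigma{\sigma'}-1=\Big(1-\frac\varphi p\Big)^5-1\le-\frac{5\varphi}p+\frac{11\varphi^2}{p^2}.$$
Put $\widetilde Q(u)=\sum_z\nu'(z)K(u,z)^2$. The difference
$$\widetilde Q(u)-Q(u)=\varphi(u)\big(K(u,y)+K(u,x)\big)$$
has the sign of $\varphi(u)$, so $-\widetilde Q\varphi\le-Q\varphi$. Also, $\widetilde Q(u)\le Q(u)+K(u,u)^2\le p(u)^2/22$. Summing Lemma 2.4(4) against $\nu'$ therefore gives
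$$\frac12\sum_z\nu'(z)K'(z,z)\le\frac12\sum_z\nu(z)K(z,z)+\frac{K(y,y)-K(x,x)}2-\Big\langle\frac{5\sigma Q}{2p},\varphi\Big\rangle+\frac14\sum\sigma\varphi^2. \tag{9}$$

Now add (7), (8) and (9). The three inner products with $\varphi$ cancel, because (3) says that $\nu+\nabla_pW+5\sigma Q/(2p)=0$. The quadratic terms add up to
$$\frac12\langle\varphi,A\varphi\rangle=\frac12\big(\varphi(y)-\varphi(x)\big).$$
We are left with
$$\Psi(S')-\Psi(S)\le p(y)-p(x)+\frac{K(y,y)-K(x,x)}2-\frac{\varphi(y)-\varphi(x)}2.$$
Since $\varphi(y)-\varphi(x)=K(y,y)-2K(x,y)+K(x,x)$, this is (6).

It remains to average (6) over $y$. The Laplacian of $K(x,\cdot)$ at $x$ equals $(\sigma(x)+\kappa(x))K(x,x)-1$. The term $-1$ cancels the term $\nu(x)=1$ in (3), and we obtain
$$d(x)\,\mathbb E\big(\Psi(S')-\Psi(S)\big)\le-\kappa(x)\big(h-p(x)-K(x,x)\big)-\sigma(x)\Big(\frac{p(x)}{10}-\frac{5Q(x)}{2p(x)}-K(x,x)\Big).$$
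By Proposition 2.7, the last bracket is at least $(\frac1{10}-\frac1{20}-\frac1{100})p(x)>0$, and $h-p(x)-K(x,x)\ge0.495\,h$. The lemma follows from $\kappa(x)/d(x)=1/(32mR)$. ∎

**Corollary 2.9.** *The time $\tau=\min\{t:|S_t|\le k_0\}$ satisfies $\mathbb E(\tau)\le9mh$.*

*Proof.* Proposition 2.7(3) and Lemma 2.8 give
$$\mathbb E(\tau)\le2M\cdot\frac{70mR}h=\frac{35}4mh.\qquad∎$$

*Proof of Theorem 2.3.* Since $k_0\ge1$, we have $\tau\le\mathbf T$. Apply Lemma 2.2 conditionally on the history up to $\tau$. By (2),
$$\mathbb E(\mathbf T-\tau)\le2k_0t_{\rm hit}\le mh.$$
Adding Corollary 2.9 and using (2) again,
$$\mathbb E(\mathbf T)\le10mh=80\sqrt{10^5\cdot mR\cdot mL\cdot\log(2k)}\le26000\sqrt{t_{\rm hit}\,t_{\rm cyc}\log(2k)}.$$

In a simple graph, resistance is at most graph distance, so $R\le D$. Listing the vertices in depth-first order along a spanning tree gives $L\le2(n-1)$. Thus $t_{\rm hit}\le2mD$ and $t_{\rm cyc}\le2mn$, which proves the second assertion. ∎

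## 3 Further estimates

Coppersmith, Feige and Shearer [4] proved that $t_{\rm cyc}=\Theta\big(m\sum_x1/d(x)\big)$ for connected simple graphs. David and Feige [7] proved that $t_{\rm cyc}=O(n^2)$ for every connected simple graph whose edges are given the conductances $c_{xy}=1/\min(\deg x,\deg y)$. Since $t_{\rm hit}\le t_{\rm cyc}$, Theorem 2.3 has the following consequence.

**Corollary 3.1.** *On every connected regular graph, $\mathbb E(\mathbf T)=O(n^2\sqrt{\log k})$. The same holds on every connected simple graph if the tokens move according to the conductances $1/\min(\deg x,\deg y)$.*

The theorem also gives a tail bound, and it extends to tokens that destroy each other.

**Corollary 3.2.** *Let $t_*$ be the upper bound of Theorem 2.3. For every integer $j\ge0$,*
$$\mathbb P\big(\mathbf T>j\lceil2t_*\rceil\big)\le2^{-j}.$$
*Both this estimate and Theorem 2.3 remain true if colliding tokens annihilate and $\mathbf T$ is the first time at which at most one token remains.*

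*Proof.* Given any history, Theorem 2.3 and Markov's inequality show that the process ends within the next $\lceil2t_*\rceil$ moves with probability at least $\frac12$. This proves the tail bound.

For the second assertion, give each token mass $1$ and add masses at merges. The tokens of odd mass form the annihilating system. A demon for that system is a demon for the merging system that moves only tokens of odd mass while at least two of them remain. ∎

We turn to lower bounds. Suppose that the demon moves the token at $x$ until it merges, while the other tokens rest on a set $U$. The expected number of these moves is
$$\sum_z d(z)\,g_U(x,z), \tag{10}$$
where $g_U(x,\cdot)$ is the voltage when $U$ is grounded and a unit current enters at $x$; see [10, Chapter 2].

The next proposition shows that the geometric mean in Theorem 2.3 cannot be improved, whatever the order of the ratio $t_{\rm cyc}/t_{\rm hit}$.

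**Proposition 3.3.** *For all integers $1\le a\le k$ with $k\ge2$, there is a tree with $t_{\rm cyc}/t_{\rm hit}=\Theta(a)$, a state with $k$ tokens and a demon such that*
$$\mathbb E(\mathbf T)\ge\frac1{60}\sqrt{t_{\rm hit}\,t_{\rm cyc}}.$$

*Proof.* Take a path $y_1,\dots,y_k$. Attach to each $y_i$ a path of length $a$, called a tooth, and put a token at its tip $x_i$. This comb has $n=k(a+1)$ vertices, $k\le R\le3k$ and $L=2(n-1)$. By (2), the ratio $t_{\rm cyc}/t_{\rm hit}$ is $\Theta(a)$, and
$$\sqrt{t_{\rm hit}\,t_{\rm cyc}}\le\sqrt{12n^3k}\le5nk\sqrt a.$$

The demon moves the tokens at $x_1,\dots,x_{k-1}$ in this order, each until it merges. In the $i$-th round, $U=\{x_{i+1},\dots,x_k\}$.

Let $s=\lceil\sqrt a\rceil$. Define $f=1$ on the first $i$ teeth, including their bases. For $j>i$, put $f(y_j)=\max(0,1-(j-i)/s)$, and let $f$ decrease linearly to $0$ along the $j$-th tooth. Then
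$$\mathcal E(f)\le\frac1s+\frac sa\le\frac3{\sqrt a}.$$
By Dirichlet's principle, the resistance between $y_i$ and $U$ is at least $\sqrt a/3$. Hence $g_U(x_i,z)\ge\sqrt a/3$ at each of the $i(a+1)$ vertices of the first $i$ teeth. By (10),
$$\mathbb E(\mathbf T)\ge\sum_{i=1}^{k-1}\frac{i(a+1)\sqrt a}3=\frac{n(k-1)\sqrt a}6\ge\frac{nk\sqrt a}{12}.\qquad∎$$

## 4 Concluding remarks and open problems

In view of Theorem 2.3, one might guess that the two-token constant $\frac4{27}$ is valid for all initial states. It is not. The demon gains by leaving a token on a leaf while it clears the path ahead.

**Proposition 4.1.** *There are simple graphs on $n$ vertices, initial states and demons with*
$$\mathbb E(\mathbf T)\ge\Big(\frac{16}{99}-o(1)\Big)n^3.$$

*Proof.* Let $r=\lfloor n/33\rfloor$ and $a=n-11r$. Take a clique on $a$ vertices and a path $y_0,\dots,y_{10r}$ that meets the clique only in $y_0$. Attach a leaf $u_j$ to $y_{10j}$ for each $0\le j<r$. Put tokens on all vertices of the path and on these leaves.

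In round $j=0,\dots,r-1$, the demon moves the tokens at $y_{10j},\dots,y_{10j+9}$ and then the token at $u_j$, each until it merges. Throughout the round, the voltage in (10) is constant on the clique and equals its value at $y_{10j}$.

When the token from $y_{10j+i}$ moves, the current splits between $u_j$, at distance $i+1$, and $y_{10j+i+1}$, at distance $1$. The voltage at $y_{10j}$ is then $1/(i+2)$. When the token from $u_j$ moves, that voltage is $10$. These values add up to
$$10+\frac12+\frac13+\dots+\frac1{11}>12.$$
The degrees in the clique sum to at least $a(a-1)$. Hence (10) gives
$$\mathbb E(\mathbf T)\ge12\,r\,a(a-1)=\Big(\frac{16}{99}-o(1)\Big)n^3.\qquad∎$$

The main remaining question is whether the factor $\sqrt{\log k}$ in Theorem 2.3 is necessary. It enters only through the range of the logarithmic term of $W$, in Proposition 2.7(3). We conjecture that $\mathbb E(\mathbf T)=O(\sqrt{t_{\rm hit}t_{\rm cyc}})$. This would make the worst case $\Theta(n^3)$ and leave the problem of finding its constant. Theorem 2.3 already gives $O(n^3)$ for every simple graph with $R\le n/\log n$.

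In both of our lower bounds, the demon never abandons a token before it merges. It would be interesting to know whether, from the state in which every vertex is occupied, such strategies are always optimal up to a constant factor.
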